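\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{scon}{Schanuel condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\Lg}{\mathfrak L}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rank}{rank}
\newcommand{\md}{\operatorname{m.dim}}

\title[Power functions and dense subgroups: a short proof]
{A short proof of tameness for the real field with a power function and a dense multiplicative subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

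\begin{document}

\begin{abstract}
Hieronymi proved, under a Schanuel condition on $\tau$, that the real field with the function $x^\tau$ and a dense finite rank group of numbers algebraic over $\Q(\tau)$ is near model complete, and that the group adds no open definable sets. We give a short proof. It rests on a statement in which no group appears: if a set with empty interior is definable without parameters from $x^\tau$, then its points that are algebraic over $\Q(\tau)$ lie on an algebraic hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\tau\in\R$, put $K=\Q(\tau)$, and let $\A$ be the field of real numbers algebraic over $K$. Raising to powers makes $(\R_{>0},\cdot)$ a vector space over $K$ and over $\Q$. We write $\md_K$ and $\md_\Q$ for the two linear dimensions, and $\td$ for transcendence degree over $K$.

\begin{scon}
Every finite tuple $a$ of positive real numbers satisfies
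\[
\td(a)+\md_K(a)\ \geq\ \md_\Q(a).
\]
\end{scon}

\noindent Let $\Rb$ be the ordered field of real numbers, and extend $t\mapsto t^\tau$ by $0$ to $t\le 0$. Our aim is a new proof of the main theorem of Hieronymi \cite{H}.

\begin{thmA}
Assume the Schanuel condition for $\tau$, and let $\Gamma\subseteq\A$ be a dense subgroup of $\R_{>0}$ of finite rank. Then:
\begin{itemize}
\item[(i)] each subset of $\R^m$ definable in $(\Rb,x^\tau,\Gamma)$ is a boolean combination of sets
\[
\{x\in\R^m : (x,g)\in S \text{ for some } g\in\Gamma^n\}
\]
with $S\subseteq\R^{m+n}$ definable in $(\Rb,x^\tau)$;
\item[(ii)] each open set definable in $(\Rb,x^\tau,\Gamma)$ is definable in $(\Rb,x^\tau)$.
\end{itemize}
\end{thmA}

\noindent Finite rank means that $\md_\Q(\Gamma)$ is finite. As in \cite{H}, less is needed: it suffices that $\Gamma$ has the Mann property over $K$ and that its $k$th powers have finite index for every $k\ge1$. Only countably many $\tau$ fail the Schanuel condition \cite{BKW}. The variant of Theorem A for $K$-linear subspaces of $\R_{>0}$, also given in \cite{H}, is not treated here.

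The proof in \cite{H} extends the work of van den Dries and G\"unayd\i n \cite{DG} on $(\Rb,\Gamma)$. It establishes the Mann property for the $K$-linear span of $\Gamma$, deduces a Mordell--Lang theorem for special pairs of varieties and tori, and builds that theorem into an axiomatization. Definable closure is then controlled by the desingularization theorem of Jones and Wilkie \cite{JW}. Open sets are handled through the induced structure on $\Gamma$ and a criterion from \cite{GH}. We need none of these steps. Instead we separate the power function from the group by the following result.

\begin{thmB}
Assume the Schanuel condition for $\tau$. If $X\subseteq\R_{>0}^n$ has empty interior and is definable without parameters in $(\Rb,x^\tau,\tau)$, then some nonzero polynomial over $K$ vanishes on $X\cap\A^n$.
\end{thmB}

\noindent Theorem B is proved by one induction on the number of quantified variables and equations. The reason for working with $\A$ rather than $\Gamma$ is that a quantified variable can be moved among the free ones as soon as it takes a value in $\A$. If the equations leave room to vary the quantified variables, we make one of them rational. If there are too many equations, the Schanuel condition puts a monomial in them into $\A$. In the remaining case the implicit function theorem produces interior points. Theorem A follows from Theorem B by a short back-and-forth argument.

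Besides elementary o-minimality and model theory, we quote three results: model completeness of the power function (Fact \ref{miller}), Ax's theorem (Fact \ref{ax}), and the Mann property of finite rank groups (Fact \ref{mann}). The first and the last are also used in \cite{H}. Remark \ref{why} explains the role of the second.

Several ideas are borrowed. Lemma \ref{uniform} is a form of the ``weak CIT'' that Zilber \cite{Z1} and Poizat \cite{P} derived from Ax's theorem; see also \cite[Theorem 4.6]{Kir}. Zilber \cite{Z2} combined it with the Mordell--Lang theorem for tori to study complex powers, and the torus in Lemma \ref{basic}(ii) appears there too. Zhang \cite{Zh} follows this route for powers on the unit circle. The back-and-forth system is a reduced form of those in \cite{D,DG,H}; a general framework is given in \cite{BHK}. The argument for open sets is that of Boxall and Hieronymi \cite[Theorem 2.2]{BH}, written out in our setting. To our recollection, \cite{JW} contains a conditional result on algebraic points of curves definable from $\exp$ which is in the spirit of Theorem B. We have not found Theorem B itself in the literature.

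\subsection{Conventions and notations}
The Schanuel condition is assumed from now on. ``Definable'' allows parameters, whereas ``semialgebraic'' always means semialgebraic over $K$. We write $x^p=x_1^{p_1}\cdots x_m^{p_m}$, and $S(x)$ for the fibre $\{y:(x,y)\in S\}$. The dimension of the span of $(x,y)$ modulo the span of $x$ is denoted by $\md_K(y/x)$ or $\md_\Q(y/x)$. For a multiplicative group $G$, the subgroup of $k$th powers is $G^{[k]}$.

A subset of $\R^n$ is \emph{thin} if a nonzero polynomial over $K$ vanishes on it. Finite unions of thin sets are thin, and so are semialgebraic sets with empty interior.

\subsection{O-minimality}
Let $\Lg$ and $T$ be the language and the theory of $(\Rb,x^\tau,\tau)$.

\begin{fact}[Miller \cite{M}, building on Wilkie \cite{W}]\label{miller}
The theory $T$ is o-minimal and model complete.
\end{fact}

\noindent Definable closure in a model of $T$ is denoted by $\cl$. It is a pregeometry, and ``independent'' refers to it. Note that $\A\subseteq\cl(\emptyset)$. Since types of elements are determined by cuts, we have the following in any $\aleph_1$-saturated model of $T$.
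\begin{itemize}
\item[($*$)] If the finite tuples $a,a'$ have the same $\Lg$-type and $c\notin\cl(a)$, then $(a,c)$ and $(a',c')$ have the same $\Lg$-type for all $c'$ in some nonempty open interval.
\end{itemize}
We also use $C^1$-cell decomposition for semialgebraic sets; see \cite{Dbook}.

\section{The Schanuel condition and the Mann property}

We use the Schanuel condition only through the next lemma.

\begin{lem}\label{basic}
\begin{itemize}
\item[(i)] If $x\in\A_{>0}^m$ and $y\in\R_{>0}^N$, then
\[
\md_\Q(y/x)\le\td(y)+\md_K(y/x).
\]
\item[(ii)] For $p\in K^m$, the set $\{x\in\R_{>0}^m:x^p=1\}$ has a semialgebraic subset $H$ that contains all its points in $\A^m$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), apply the Schanuel condition to $(x,y)$, and use $\td(x,y)=\td(y)$ and $\md_K(x)\le\md_\Q(x)$.

For (ii), let $E\subseteq\R^m$ be the real span of the rational vectors orthogonal to $p$, and let $H=\exp(E)$. Then $x^p=1$ on $H$. As $E$ is defined by rational linear equations, $H$ is semialgebraic. Now let $x\in\A_{>0}^m$ satisfy $x^p=1$. Choose a $\Q$-basis $c_1,\dots,c_s\in\A_{>0}$ of the span of $x$, and write $\log x=\sum_l(\log c_l)\,e_l$ with $e_l\in\Q^m$. By the Schanuel condition the $c_l$ are $K$-linearly independent. Hence $p\cdot e_l=0$ for all $l$, and $x\in H$.
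\end{proof}

\subsection{Uniformity}
Lemma \ref{basic}(i) can force some monomial $y^k$ into $\A$, but it does not bound $k$. A bound comes from Ax's theorem.

\begin{fact}[{Ax \cite[Theorem 3]{Ax}}]\label{ax}
Let $\mathcal D$ be a set of derivations of a field $F$ of characteristic $0$, with common field of constants $C$. Let $y\in(F^\times)^N$ and $z\in F^N$ satisfy $Dz_j=Dy_j/y_j$ for all $j$ and all $D\in\mathcal D$. If $y^k\notin C$ for all nonzero $k\in\Z^N$, then
\[
\operatorname{trdeg}_C C(y,z)\ \ge\ N+\rank(Dy_j)_{D\in\mathcal D,\,j\le N}.
\]
\end{fact}

\begin{lem}\label{uniform}
Let $S\subseteq\R_{>0}^m\times\R_{>0}^N$ be semialgebraic, with all fibres $S(x)$ of dimension at most $d$. There is a finite set $\Lambda\subseteq\Z^N\setminus\{0\}$ such that whenever
\[
(x,y)\in S,\qquad x\in\A^m,\qquad \md_K(y/x)<N-d,
\]
we have $y^k\in\A$ for some $k\in\Lambda$.
\end{lem}

\begin{proof}
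Otherwise there are such points $(x^{(i)},y^{(i)})$, for $i\ge1$, with $(y^{(i)})^k\notin\A$ whenever $0<\|k\|\le i$. Pass to a subsequence and permute the coordinates so that, for fixed $s$ and $t$, every $y^{(i)}$ has transcendence degree $t$ and its first $s$ coordinates form a $\Q$-basis of its span modulo that of $x^{(i)}$. By Lemma \ref{basic}(i),
\begin{equation}\label{small}
s+d<N+t.
\end{equation}

Let $(F,C)$ be a nonprincipal ultrapower of $(\R,\A)$, and let $(x,y)$ be the class of our sequence. Then $y^k\notin C$ for all nonzero $k\in\Z^N$. Since $x\in C^m$ and $y$ lies in the fibre of $S$ over $x$, we have $\operatorname{trdeg}_C C(y)\le d$.

Each sequence of $K$-linear derivations of $\R$ induces a derivation of $F$; let $\mathcal D$ be the set of all these. The $K$-linear derivations of $\R$ vanish on $\A$, and their values on a tuple algebraically independent over $K$ can be prescribed freely. So the common constants of $\mathcal D$ are exactly $C$, and $\rank(Dy_j)\ge t$. Moreover, there are $c_{jl}\in C$ with
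\[
Dy_j/y_j=\sum_{l\le s}c_{jl}\,Dy_l/y_l\qquad\text{for all $j\le N$ and $D\in\mathcal D$},
\]
because for each $i$ such identities hold with rational coefficients.

Adjoin indeterminates $w_1,\dots,w_s$ to $F$ and extend each $D$ by $Dw_l=Dy_l/y_l$. Then $z_j=\sum_l c_{jl}w_l$ satisfies $Dz_j=Dy_j/y_j$. The field $C'$ of common constants in $F(w)$ meets $F$ in $C$, so Fact \ref{ax} applies and gives
\[
N+t\le\operatorname{trdeg}_{C'}C'(y,z)\le d+s.
\]
This contradicts \eqref{small}.
\end{proof}

\subsection{The Mann property}
A solution of $a_1x_1+\dots+a_nx_n=1$ is \emph{non-degenerate} if no nonempty subsum of the left side vanishes. A group $\Gamma\le\R_{>0}$ has the \emph{Mann property over $K$} if each such equation with coefficients in $K^\times$ has only finitely many non-degenerate solutions in $\Gamma^n$.

\begin{fact}[{see \cite[Theorem 1.1]{ESS}}]\label{mann}
Finite rank subgroups of $\R_{>0}$ have the Mann property over $K$.
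\end{fact}

\section{Tori and algebraic points}

In this section we prove Theorem B. Fix $n\geq1$. For $m\ge n$, consider the intersection of a semialgebraic set $S\subseteq\R_{>0}^m\times\R_{>0}^N$ with a $K$-torus, that is, a set
\begin{equation}\label{system}
Z=\{(x,y)\in S:\ x^{p_i}y^{q_i}=1\text{ for }i=1,\dots,r\},
\end{equation}
where $p_i\in K^m$ and $q_i\in K^N$. Put
\[
Z_\A=\{(x,y)\in Z: x\in\A^m\},\qquad \pi(x,y)=(x_1,\dots,x_n).
\]

\begin{prop}\label{key}
If $\pi(Z)$ has empty interior, then $\pi(Z_\A)$ is thin.
\end{prop}

\begin{proof}
The case $S=\emptyset$ is trivial. We argue by induction on $N+r+\dim S$, for all $m\geq n$ at once.

\smallskip\noindent
\emph{Step 1: for nonzero $k\in\Z^N$, the set $Z_k=\{(x,y)\in Z_\A:y^k\in\A\}$ has thin image under $\pi$.}
Say $k_j\ne0$. Replace the coordinate $y_j$ by $y^k$, and count it as a new coordinate $x_{m+1}$. This is a semialgebraic bijection of the positive orthant, and its inverse is given by monomials with rational exponents. It turns $Z$ into a set $Z'$ of the form \eqref{system} with the same $r$ and $\dim S$, and with $N-1$ in place of $N$. We have $\pi(Z')=\pi(Z)$ and $\pi(Z'_\A)=\pi(Z_k)$, so the induction hypothesis applies.

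\smallskip\noindent
\emph{Step 2: we may assume that $q_1,\dots,q_r$ are linearly independent over $K$.}
Otherwise a row operation brings one of the equations into the form $x^p=1$. Delete it, and add to the definition of $S$ the condition $x\in H$ from Lemma \ref{basic}(ii). This does not enlarge $Z$ or $S$, does not change $Z_\A$, and lowers $r$.

\smallskip\noindent
\emph{Step 3: choice of coordinates.}
We may split $S$ into finitely many semialgebraic pieces and treat each separately. Pieces of smaller dimension are covered by induction. So let $S$ be a $C^1$-cell. If $\pi(S)$ has empty interior, then it is thin and we are done. Otherwise the cell is parametrized by a semialgebraic $C^1$ map
\[
(u,v)\mapsto\big(x(u),y(u,v)\big)
\]
on an open set $\Omega$, where $u$ is a subtuple of $x$ containing $x_1,\dots,x_n$, and $v$ is a subtuple of $y$. Let $d$ be the length of $v$; all fibres $S(x)$ have dimension at most $d$.

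In these coordinates $Z$ is the zero set of the map $\Phi:\Omega\to\R^r$ with components $\Phi_i=\log(x^{p_i}y^{q_i})$. The derivatives
\[
\frac{\partial\Phi_i}{\partial v_l}=\sum_{j=1}^N\frac{q_{ij}}{y_j}\,\frac{\partial y_j}{\partial v_l}
\]
are semialgebraic. Splitting once more and discarding pieces of smaller dimension, we may assume that $\partial\Phi/\partial v$ has constant rank $\rho$ on the open set $\Omega$. Three cases remain.

\smallskip\noindent
\underline{Case 1:} $d<r$.
By Step 2, each $(x,y)\in Z$ has $\md_K(y/x)\le N-r<N-d$. By Lemma \ref{uniform}, $Z_\A$ is the union of finitely many of the sets $Z_k$. Now apply Step 1.

\smallskip\noindent
\underline{Case 2:} $\rho<d$.
Let $(x,y)\in Z_\A$ have coordinates $(u,v)$. By the constant rank theorem, the zero set of $\Phi(u,\cdot)$ contains an arc through $v$. Some coordinate is nonconstant on this arc and so takes a rational value. Thus there is $(x,y')\in Z$, with the same $x$, such that some $y'_j$ is rational. Hence $\pi(Z_\A)$ is the union of the sets $\pi(Z_k)$ with $k$ a standard basis vector. Again apply Step 1.

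\smallskip\noindent
\underline{Case 3:} $r\le d\le\rho$.
Since $\rho\le r$, the matrix $\partial\Phi/\partial v$ is square and invertible. By the implicit function theorem, the set of $u$ for which $\Phi(u,\cdot)$ has a zero is open. So $\pi(Z)$ is open, and therefore empty.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Fact \ref{miller}, $X$ has an existential definition without parameters. Working from the inside out, replace each subterm $t^\tau$ by a new variable $w$. For each such subterm add two positive variables $y,y'$, the equation $y'=y^\tau$, and the condition
\[
(t\le0\wedge w=0)\ \vee\ (t=y\wedge w=y').
\]
All quantified variables other than the pairs $y,y'$ now occur only in semialgebraic conditions, and Tarski's theorem eliminates them. Thus $X=\pi(Z)$ for a set $Z$ as in \eqref{system} with $m=n$. Then $X\cap\A^n=\pi(Z_\A)$, which is thin by Proposition \ref{key}.
\end{proof}

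\begin{rem}\label{why}
Ax's theorem is used to control multiplicative relations among the quantified variables. The arXiv version of \cite{H} gets its uniformity from Lemma 3.4 there, which places all points of a special pair in the $K$-linear span of $\Gamma$. Its proof reduces to multiplicatively independent tuples, and this reduction needs more care. For irrational $\tau>1$, the variety $\{y_1y_2=1,\ y_3=y_1+1\}$ and the torus $\{y_1y_2=1,\ y_3=y_1^\tau\}$ meet, and they form a special pair in the sense used there (with projections onto fewer than three coordinates). If their common point lay in that span, then $y_1\neq1$ and $y_1^\tau$ would both be in $\A$ by \cite[Proposition 2.5]{H}, against the Schanuel condition. Nothing in our proof depends on this remark.
\end{rem}

\section{Quantifier elimination}

Let $\Gamma\subseteq\A$ be a dense subgroup of $\R_{>0}$ that has the Mann property over $K$ and in which every $\Gamma^{[k]}$ has finite index. This covers the groups of Theorem A. They have the Mann property by Fact \ref{mann}. If the rank is $\rho$, then finitely generated subgroups are free of rank at most $\rho$, so $|\Gamma:\Gamma^{[k]}|\le k^\rho$.

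Let $\Lg(U)$ be $\Lg$ with a unary predicate $U$ for $\Gamma$. Fix an $\aleph_1$-saturated elementary extension $(M,G)$ of $(\Rb,x^\tau,\tau,\Gamma)$. Put
\[
G^\infty=\bigcap_{k\ge1}G^{[k]}.
\]
Since positive roots are unique, the group $G^\infty$ contains the positive roots of its elements. All tuples below are finite.

\subsection{Main Lemma}
The following corresponds to \cite[Lemma 5.3]{H}. It is the only place where Theorem B and the Mann property are used.

\begin{lem}\label{main}
Let $g\in G^l$ and $h\in G\cap\cl(g)$. Then $h^k=\gamma g^e$ for some $k\ge1$, $\gamma\in\Gamma$ and $e\in\Z^l$.
\end{lem}

\begin{proof}
Passing to a subtuple, we may assume that $g$ is independent. Write $h=f(g)$, where $f$ is $\Lg$-definable without parameters. The graph of $f$ in $\R^{l+1}$ has empty interior. By Theorem B, its intersection with $\Gamma^{l+1}$ is thin. Hence some nonzero polynomial over $K$ vanishes at $(g,h)$.

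Take such a polynomial with as few terms as possible. It has at least two terms, and no nonempty proper subsum vanishes at $(g,h)$. Dividing by one term, we get a non-degenerate solution in $G$ of a linear equation over $K$. The equation has only finitely many non-degenerate solutions in $\Gamma$, so it has no further ones in $G$. Thus $h^kg^{-e}\in\Gamma$ for some nonzero $(k,e)\in\Z\times\Z^l$. Since $g$ is independent and $\Gamma\subseteq\cl(\emptyset)$, we have $k\neq0$. Invert if $k<0$.
\end{proof}

\subsection{Back and forth}

\begin{lem}\label{dense}
Let $I\subseteq M$ be a nonempty open interval.
\begin{itemize}
\item[(i)] For every tuple $a$ from $M$, some element of $I$ lies outside $\cl(a,G)$.
\item[(ii)] If $I\subseteq M_{>0}$, then $I$ meets $hG^\infty$ for every $h\in G$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\Gamma$ is countable, no interval of $\R$ is covered by finitely many sets $f(a,\Gamma^l)$ with $f$ an $\Lg$-definable function. Since $\Gamma$ is dense in $\R_{>0}$, so is every coset of every $\Gamma^{[k]}$. Both facts transfer to $(M,G)$, and the lemma follows by saturation.
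\end{proof}

\noindent Write $(b,g)\sim(b',g')$ if
\begin{enumerate}
\item $b$ and $b'$ are tuples from $M$, each independent over $G$;
\item $g$ and $g'$ are tuples from $G$ with $g_i'\in g_iG^\infty$ for all $i$;
\item $(b,g)$ and $(b',g')$ have the same $\Lg$-type.
\end{enumerate}
This relation is symmetric.

\begin{prop}\label{bnf}
If $(b,g)\sim(b',g')$, then these tuples have the same $\Lg(U)$-type.
\end{prop}

\begin{proof}
Each such pair induces an $\Lg$-elementary bijection $\beta:\cl(b,g)\to\cl(b',g')$, which fixes $\Gamma$. We show that these maps form a back-and-forth system of partial $\Lg(U)$-isomorphisms.

Let $h\in G\cap\cl(b,g)$. As $b$ is independent over $G$, exchange gives $h\in\cl(g)$. So $h^k=\gamma g^e$ as in Lemma \ref{main}, and
\[
(\beta(h)/h)^k=(g')^e/g^e\in G^\infty.
\]
Since $\beta(h)>0$, we get $\beta(h)\in hG^\infty\subseteq G$. The same applies to $\beta^{-1}$, so $\beta$ respects $U$.

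By symmetry it remains to extend $\beta$ to a given $c\in M\setminus\cl(b,g)$.

\smallskip\noindent
\underline{Case 1:} $c\in G$. By ($*$) and Lemma \ref{dense}(ii), there is $c'\in cG^\infty$ such that $(b,g,c)$ and $(b',g',c')$ have the same $\Lg$-type. Append $c$ to $g$ and $c'$ to $g'$.

\smallskip\noindent
\underline{Case 2:} $c\in\cl(b,G)$. Finitely many applications of Case 1 bring $c$ into the domain.

\smallskip\noindent
\underline{Case 3:} $c\notin\cl(b,G)$. By ($*$) and Lemma \ref{dense}(i), there is $c'\notin\cl(b',G)$ such that $(b,g,c)$ and $(b',g',c')$ have the same $\Lg$-type. Append $c$ to $b$ and $c'$ to $b'$.
\end{proof}

\subsection{Quantifier elimination}
Call a formula \emph{basic} if it has the form $\exists y\in U^l\,\psi(x,y)$, where $\psi$ is an $\Lg$-formula without parameters.

\begin{proof}[Proof of Theorem A(i)]
It suffices to show that every $\Lg(U)$-formula without parameters is equivalent to a boolean combination of basic formulas, since parameters can be substituted afterwards. By compactness, it is enough to show that tuples $a,a'$ from $M$ satisfying the same basic formulas have the same $\Lg(U)$-type.

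Let $b$ be a maximal subtuple of $a$ that is independent over $G$, and choose $g\in G^l$ such that $a$ lies in $\cl(b,g)$. The corresponding subtuple $b'$ of $a'$ is independent over $G$, because a dependence would be witnessed by a basic formula.

Let $\psi$ be an $\Lg$-formula true of $(a,g)$, and let $k\ge1$. As $\Gamma^{[k]}$ has finite index in $\Gamma$, there are $\gamma_i\in\Gamma$ with $g_i\in\gamma_iG^{[k]}$. Since $\Gamma\subseteq\cl(\emptyset)$, the formula
\[
\exists y\in U^l\ \psi(x,\gamma_1y_1^k,\dots,\gamma_ly_l^k)
\]
is equivalent to a basic one. It holds of $a$, hence of $a'$. So $\psi(a',\cdot)$ has a solution in $g_1G^{[k]}\times\dots\times g_lG^{[k]}$.

By saturation there is $g'$ with $g_i'\in g_iG^\infty$ for all $i$ such that $(a,g)$ and $(a',g')$ have the same $\Lg$-type. Then $(b,g)\sim(b',g')$, and one $\Lg$-definable map without parameters sends $(b,g)$ to $a$ and $(b',g')$ to $a'$. By Proposition \ref{bnf}, $a$ and $a'$ have the same $\Lg(U)$-type.
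\end{proof}

\subsection{Open core}

\begin{proof}[Proof of Theorem A(ii)]
Let $O\subseteq M^n$ be the interpretation in $(M,G)$ of an open set definable in $(\Rb,x^\tau,\Gamma)$. Then $O$ is open. Choose $b$ independent over $G$ and $g\in G^l$ such that the parameters defining $O$ lie in $\cl(b,g)$. We claim that if $a\in O$ and $a'$ has the same $\Lg$-type as $a$ over $(b,g)$, then $a'\in O$.

For $e\in M^{2n}$, let $B_e$ be the open box $\prod_i(e_{2i-1},e_{2i})$. Using Lemma \ref{dense}(i) one coordinate at a time, choose $e$ independent over $(a,b,G)$ with $a\in B_e\subseteq O$. Using ($*$) and Lemma \ref{dense}(i) in the same way, choose $e'$ independent over $(b,G)$ such that $(a,e)$ and $(a',e')$ have the same $\Lg$-type over $(b,g)$. Then $a'\in B_{e'}$ and
\[
\big((b,e),g\big)\sim\big((b,e'),g\big).
\]
By Proposition \ref{bnf}, the inclusion $B_e\subseteq O$ implies $B_{e'}\subseteq O$. This proves the claim.

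By the claim and compactness, $O$ is defined by an $\Lg$-formula $\theta(x,b,g)$. The statement that $\theta(x,w)$ defines $O$ for some $w$ is first order, with real parameters only. It therefore holds in $(\Rb,x^\tau,\tau,\Gamma)$, and the original open set is definable in $(\Rb,x^\tau)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) 93 (1971), 252--268.

\bibitem{BKW} M. Bays, J. Kirby and A. J. Wilkie, \emph{A Schanuel property for exponentially transcendental powers}, Bull. London Math. Soc. 42 (2010), 917--922.

\bibitem{BHK} A. Block Gorman, P. Hieronymi and E. Kaplan, \emph{Pairs of theories satisfying a Mordell--Lang condition}, arXiv:1806.00030.

\bibitem{BH} G. Boxall and P. Hieronymi, \emph{Expansions which introduce no new open sets}, J. Symbolic Logic 77 (2012), 111--121.

\bibitem{D} L. van den Dries, \emph{Dense pairs of o-minimal structures}, Fund. Math. 157 (1998), 61--78.

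\bibitem{Dbook} L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Series 248, Cambridge University Press, 1998.

\bibitem{DG} L. van den Dries and A. G\"unayd\i n, \emph{The fields of real and complex numbers with a small multiplicative group}, Proc. London Math. Soc. (3) 93 (2006), 43--81.

\bibitem{ESS} J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. (2) 155 (2002), 807--836.

\bibitem{GH} A. G\"unayd\i n and P. Hieronymi, \emph{The real field with the rational points of an elliptic curve}, Fund. Math. 211 (2011), 15--40.

\bibitem{H} P. Hieronymi, \emph{The real field with an irrational power function and a dense multiplicative subgroup}, J. London Math. Soc. (2) 83 (2011), 153--167. Numbering follows arXiv:0912.2469.

\bibitem{JW} G. O. Jones and A. J. Wilkie, \emph{Locally polynomially bounded structures}, Bull. London Math. Soc. 40 (2008), 239--248.

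\bibitem{Kir} J. Kirby, \emph{The theory of the exponential differential equations of semiabelian varieties}, Selecta Math. (N.S.) 15 (2009), 445--486.

\bibitem{M} C. Miller, \emph{Expansions of the real field with power functions}, Ann. Pure Appl. Logic 68 (1994), 79--94.

\bibitem{P} B. Poizat, \emph{L'\'egalit\'e au cube}, J. Symbolic Logic 66 (2001), 1647--1676.

\bibitem{W} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996), 1051--1094.

\bibitem{Zh} Y. Zhang, \emph{Raising to powers on the unit circle}, arXiv:2608.08655.

\bibitem{Z1} B. Zilber, \emph{Exponential sums equations and the Schanuel conjecture}, J. London Math. Soc. (2) 65 (2002), 27--44.

\bibitem{Z2} B. Zilber, \emph{The theory of exponential sums}, arXiv:1501.03297.

\end{thebibliography}

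\end{document}
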